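\documentclass[aps,prb,twocolumn,groupedaddress]{revtex4}
\usepackage{amsmath}

\begin{document}

\title{On the magnitude and the energetic cost of heterogeneity
in water's amorphous polymorphism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
High--density amorphous ice (HDA) converts into the low--density form
(LDA) through structures that are heterogeneous on the nanometer scale.
We calculate how strong this heterogeneity can be, where it peaks and
what it costs, at finite strain and for domains of arbitrary shape.
An inequality of purely geometric origin gives the least shear needed to
produce a density pattern, and it is attained for every pattern.
For a family of nonlinear elastic solids it yields the local density and
the stored energy in closed form.
The Porod invariant of such a solid has a ceiling fixed by its mean
density, which is reached by two--state structures and by no others.
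For any positive Poisson ratio the ceiling peaks between 47 and 53~\%
of the HDA--to--LDA density change, in accord with the observed state of
strongest heterogeneity.
For a Poisson ratio of $1/3$ the peak is only 45~\% of the usual
two--phase value.
With representative moduli and heats of transformation, a coherent
two--state conversion of the bulk under a uniform driving force violates
the second law, whatever its morphology.
Within the model, therefore, the simplest first--order scenario is
excluded along with homogeneous relaxation.
\end{abstract}

\maketitle

Water forms amorphous solids of very different densities, among them
high--density amorphous ice (HDA, about 39~molecules/nm$^3$) and
low--density amorphous ice (LDA, about 31~molecules/nm$^3$).
Their sharp interconversion under pressure resembles a first--order
transition (Mishima, 1985).
This reading has gained support from work on annealed samples
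(Winkel, 2011; Perakis, 2017) and on the liquid obtained by ultrafast
heating (Amann--Winkel, 2023).
Against it has been set the finding that diffraction patterns taken
during the conversion at ambient pressure are not linear combinations of
the end patterns (Tulk, 2002; Tse, 2005).
Recent simulations find two kinds of local environment without a third
(Gallagher, 2026), or intermediate environments confined to interfaces
(Shupletsova, 2026).

Small--angle neutron scattering (SANS) addresses the question directly.
Koza, May and Schober showed that the sample passes through a state of
strongest heterogeneity (SSH), which lies near the centre of the
transformation at every temperature studied (Koza, 2007).
Its domains measure 11--13~\AA\ (Koza, 2006).
They concluded that homogeneous relaxation is excluded, and left two
scenarios open.
One is a set of sub--ensembles relaxing on different time scales.
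The other is a first--order transition perturbed by elastic stress, as
discussed by Tanaka (2000).
They also identified the Porod invariant as the decisive observable,
without giving a value for it in either scenario.

At infinitesimal strain the elastic problem is classical.
The energy of a pattern of dilatations in an elastically uniform
isotropic solid is independent of its shape (the Bitter--Crum theorem),
and the density contrast is reduced by a constant factor
(Cahn, 1961; Fratzl, 1999).
The resulting macroscopic barrier has been applied to metal hydrides
(Schwarz, 1995) and to cerium (Bustingorry, 2005).
Amorphous ice, however, expands by 26~\%.
Corrections of first order in this number decide how far the SSH is
displaced from the centre, and linear elasticity does not control them.
At finite strain the problem is difficult.
For the standard Hadamard model of a volumetric transition with weak
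rigidity, even the least energy over all morphologies is only partly
known (Grabovsky, 2023).

In this letter we solve a finite--strain model exactly for every
morphology.
The energy is of the compressible Varga type, whose special solutions
with symmetric deformation gradient are known (Carroll, 1988).
The additional step is to obtain such a solution for an arbitrary
pattern from the theory of optimal transport.
From it we derive the position and the height of the SSH, a test of
two--state character, and a restriction on each of the two open
scenarios.
No new measurements or simulations are reported.

We treat the ice as a continuum and label its elements by coordinates
${\bf X}$, scaled from a homogeneous state so that a unit cube holds one
molecule.
The element ${\bf X}$ sits at ${\bf r}({\bf X})$.
The gradient $F=\nabla{\bf r}$ has singular values
$\ell_1,\ell_2,\ell_3$, and $v=\det F=1/\rho>0$ is the local volume per
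molecule.
The sample does not crack or overlap.
Precisely, ${\bf r}$ is a homeomorphism with integrable weak gradient,
and the volume of the image of a set is the integral of $v$ over it.
To describe the bulk we take $F$ periodic, on a cube of any size.

Brackets denote averages over ${\bf X}$, that is, over molecules.
The mean density is $\bar\rho=1/\langle v\rangle$.
The variance $\sigma^2$ of the density over the sample volume and the
Porod invariant $q$ of the excess intensity $I_{\rm h}$ are
(Glatter, 1982)
\begin{align}
\sigma^2&=\bar\rho^{\,2}
 \left(\langle v\rangle\langle 1/v\rangle-1\right),\nonumber\\
q&=\int_0^\infty I_{\rm h}(Q)\,Q^2\,{\rm d}Q=2\pi^2b^2\sigma^2 .
\label{inv}
\end{align}
Here $Q$ is the modulus of the scattering vector and $b=19.15$~fm is the
scattering length of D$_2$O.

The local amorphous structure is specified by its stress--free volume
$v_0({\bf X})=1/\rho_0({\bf X})$.
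This may be any measurable periodic function with
$\rho_{\rm L}\le\rho_0\le\rho_{\rm H}$, the limits being the densities
of the two homogeneous end members.
A pattern is called two--state if $\rho_0$ takes these two values only.
The elastic energy per molecule is
\begin{equation}
w=\kappa\left[\sum_{i=1}^3\ell_i
+\frac{v_0^{m+1/3}}{m\,v^{m}}
-\Big(3+\frac1m\Big)v_0^{1/3}\right],
\label{w}
\end{equation}
with constants $\kappa,m>0$.
It is invariant under rotations and takes its minimum, zero, at
$\ell_i=v_0^{1/3}$.
For a small dilatation $\theta$ and a small traceless strain $e$ about
this state,
$w=\frac12\kappa v_0^{1/3}[(m+\frac13)\theta^2+|e|^2]$.
The shear and bulk moduli are therefore
$\mu=\kappa\rho_0^{2/3}/2$ and $K=2\mu(m+\frac13)$.
The Poisson ratio $m/(2m+1)$ covers the range from 0 to $1/2$.
We define
\begin{equation}
\alpha=\frac{K}{K+4\mu/3}=\frac{m+1/3}{m+1}.
\end{equation}

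We call a transformation {\it coherent} if it changes only $v_0$ in
eq.~(\ref{w}), and if the deformation minimises $\langle w\rangle$ for
the pattern present at each instant.
Thus shear stress does not relax plastically.
Ambient pressure is neglected.

For numerical statements we use $\rho_{\rm H}=39$~nm$^{-3}$ and
$\rho_{\rm L}=31$~nm$^{-3}$, with $\mu_{\rm L}=3$~GPa and
$K_{\rm L}=8$~GPa for LDA.
These moduli are round values of the size found ultrasonically
(Gromnitskaya, 2001), and give $m=1$ and $\alpha=2/3$.
For the heat released on going from HDA to LDA we take
0.5--0.8~kJ/mol (Handa, 1986; Winkel, 2011).
HDA is estimated to have the larger entropy (Whalley, 1989), so we adopt
$\Delta\le0.8$~kJ/mol for the drop in Gibbs energy.
Isotope effects on these inputs are ignored.

We begin with a result that does not depend on eq.~(\ref{w}).
The quantity
$d=\frac13(\ell_1+\ell_2+\ell_3)-v^{1/3}$
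measures the change of shape of an element.
It is non--negative, vanishes only for a pure dilatation, and equals
$v^{1/3}|e|^2/6$ to leading order in the shear.

{\it (I) Every deformation satisfies
\begin{equation}
\langle d\rangle\ge\langle v\rangle^{1/3}-\langle v^{1/3}\rangle .
\label{geo}
\end{equation}
For every prescribed periodic $v({\bf X})$ bounded between positive
constants there is a deformation giving equality.}

To prove this, note that the image of a period cell tiles space under
the lattice deformed by $\langle F\rangle$.
Hence $\det\langle F\rangle=\langle v\rangle$.
Write $\langle F\rangle=OU$, with $O$ a rotation and $U$ symmetric and
positive.
The trace of a matrix never exceeds the sum of its singular values, so
$\sum_i\ell_i\ge{\rm tr}(O^{\rm T}F)$ at each point.
Averaging, and comparing the arithmetic and geometric means of the
eigenvalues of $U$, we find
\begin{equation}
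\Big\langle\sum_i\ell_i\Big\rangle\ge{\rm tr}\,U
\ge3\langle v\rangle^{1/3},
\label{trace}
\end{equation}
which is eq.~(\ref{geo}).

For the second part we use the following published result.
If $v$ is periodic and bounded between positive constants, there is a
convex function
$\psi=\frac12\langle v\rangle^{1/3}|{\bf X}|^2+\psi_{\rm per}$,
with $\psi_{\rm per}$ periodic, that solves the Monge--Amp\`ere equation
$\det\nabla\nabla\psi=v$.
This is meant in the sense that $\nabla\psi$ maps each set onto a set of
volume $\int v$ (Cordero--Erausquin, 1999; Li, 2022).
The map $\nabla\psi$ is a homeomorphism
(Caffarelli, 1991; Cordero--Erausquin, 1999).
The weak second derivatives of $\psi$ are integrable, and the equation
holds almost everywhere (De~Philippis, 2013).

The deformation ${\bf r}=\nabla\psi$ is therefore admissible.
Its gradient is symmetric and positive, so that
$\sum_i\ell_i=\nabla^2\psi$.
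The periodic part averages to zero, and eq.~(\ref{trace}) holds with
equality.
This completes the proof.

Statement (I) turns SANS into a gauge of shear.
Put $y=(v/\langle v\rangle)^{1/3}$.
Since $\langle y^3\rangle=1$,
\begin{align*}
1-\langle y\rangle&=\tfrac13\left\langle(y-1)^2(y+2)\right\rangle,\\
\sigma^2/\bar\rho^{\,2}&=\left\langle(y^3-1)^2/y^3\right\rangle .
\end{align*}
The ratio of the two integrands is $y^3(y+2)/[3(y^2+y+1)^2]$.
Its logarithmic derivative, $6(y+1)/[y(y+2)(y^2+y+1)]$, is positive.
If the density nowhere exceeds $1.33\,\bar\rho$, the ratio is therefore
above 0.097, and
\begin{equation}
\bar\rho^{1/3}\langle d\rangle\ge
0.097\,\frac{q}{2\pi^2b^2\bar\rho^{\,2}} .
\end{equation}
This holds whether the shear is elastic or plastic.
It remains true when $q$ is replaced by the integral over any measured
range of $Q$.

Let us now turn to the coherent solid.

{\it (II) For every pattern $v_0({\bf X})$ the energy
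$\langle w\rangle$ has a minimum.
With $v_*=\langle v_0^\alpha\rangle^{1/\alpha}$, its value is
\begin{equation}
E=\kappa\Big(3+\frac1m\Big)
\left(v_*^{1/3}-\langle v_0^{1/3}\rangle\right),
\label{E}
\end{equation}
and every minimiser has $\bar\rho=1/v_*$ and, almost everywhere,
\begin{equation}
\rho({\bf X})=\bar\rho^{\,1-\alpha}\rho_0({\bf X})^{\alpha}.
\label{rho}
\end{equation}}

Indeed, $v_0^\alpha$ is the product of
$(v_0^{m+1/3}v^{-m})^{1/(m+1)}$ and $v^{m/(m+1)}$.
H\"older's inequality gives
\[
\big\langle v_0^{m+1/3}v^{-m}\big\rangle\ge
v_*^{m+1/3}\langle v\rangle^{-m},
\]
with equality only if $v$ is proportional to $v_0^\alpha$.
Together with eq.~(\ref{trace}) this yields
\[
\frac{\langle w\rangle}{\kappa}\ge
3\langle v\rangle^{1/3}
+\frac{v_*^{m+1/3}}{m\langle v\rangle^{m}}
-\Big(3+\frac1m\Big)\langle v_0^{1/3}\rangle .
\]
The right--hand side has a single minimum, at $\langle v\rangle=v_*$,
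where it equals $E/\kappa$.
Hence $\langle w\rangle\ge E$, and equality requires
$v=v_0^\alpha v_*^{1-\alpha}$.
By (I) there is a deformation that has this $v$ and also gives equality
in eq.~(\ref{trace}).
The bound is attained, which proves (II).

The shear field is complicated and depends on the whole pattern.
The density of an element, by contrast, depends only on its own
structure and on $\bar\rho$.
In a two--state sample each component thus has a uniform density,
\[
\rho_+=\bar\rho^{\,1-\alpha}\rho_{\rm H}^\alpha,\qquad
\rho_-=\bar\rho^{\,1-\alpha}\rho_{\rm L}^\alpha .
\]
Over the transformation $\rho_+$ drifts from 39 to 36.1~nm$^{-3}$, and
$\rho_-$ from 33.5 to 31~nm$^{-3}$.
At no intermediate stage does either component have the density of an
end member.
A failure of superposition in diffraction is then to be expected of a
strictly two--state solid, which quantifies a suggestion of
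Koza (2007).

The small--angle signal follows at once.

{\it (III) Every coherent structure obeys $q\le q_{\max}(\bar\rho)$,
where
\begin{equation}
q_{\max}=2\pi^2b^2\,\bar\rho^{\,2-2\alpha}
(\rho_{\rm H}^\alpha-\bar\rho^{\,\alpha})
(\bar\rho^{\,\alpha}-\rho_{\rm L}^\alpha).
\label{qmax}
\end{equation}
Equality holds if and only if the pattern is two--state.
If $\delta=\ln(\rho_{\rm H}/\rho_{\rm L})<1$, then for every $m$ the
function $q_{\max}$ has a single maximum, at a density $\rho_{\rm S}$
with
\begin{equation}
\sqrt{\rho_{\rm H}\rho_{\rm L}}<\rho_{\rm S}\le
\sqrt{\rho_{\rm H}\rho_{\rm L}}\;{\rm e}^{\delta^2/4}.
\label{ssh}
\end{equation}}

By eq.~(\ref{rho}) the density lies between $\rho_-$ and $\rho_+$.
We use the identity behind the variance bound of Bhatia (2000),
\begin{equation}
(\rho_+-\bar\rho)(\bar\rho-\rho_-)-\sigma^2
=\overline{(\rho_+-\rho)(\rho-\rho_-)},
\label{deficit}
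\end{equation}
in which the long bar is a volume average.
The right--hand side is non--negative and vanishes exactly for
two--state patterns.
This proves the claims about eq.~(\ref{qmax}).

To locate the maximum, set $A=\ln(\rho_{\rm H}/\bar\rho)$ and
$B=\ln(\bar\rho/\rho_{\rm L})$, so that $A+B=\delta$.
Then
$q_{\max}\propto\bar\rho^{\,2}({\rm e}^{\alpha A}-1)
(1-{\rm e}^{-\alpha B})$, and
\[
\frac{{\rm d}\ln q_{\max}}{{\rm d}\ln\bar\rho}=2-\alpha-f(A)+f(B),
\]
with $f(s)=\frac\alpha2\coth\frac{\alpha s}{2}$.
Since $f$ decreases, this derivative falls strictly from $+\infty$ to
$-\infty$, and $B>A$ at its only zero.
The slope of $\coth z-1/z$ lies between 0 and $1/3$, so that of
$f(s)-1/s$ lies between 0 and $\alpha^2/12$.
Using $AB\le\delta^2/4$, we have at the zero
\[
2-\alpha=f(A)-f(B)\ge\frac{4(B-A)}{\delta^2}-\frac{\alpha^2\delta}{12}.
\]
As $\alpha^2\delta/12<\alpha$, it follows that $0<B-A\le\delta^2/2$.
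This is eq.~(\ref{ssh}), because
$B-A=\ln(\bar\rho^{\,2}/\rho_{\rm H}\rho_{\rm L})$.

For HDA and LDA, eq.~(\ref{ssh}) places $\rho_{\rm S}$ between 34.77 and
35.24~nm$^{-3}$.
The invariant of a coherent two--state sample thus peaks between 47 and
53~\% of the density change, for any moduli, domain shapes and kinetics.
A central SSH that does not move with temperature is what Koza (2007)
observed.
That observation rests on the intensity in a fixed $Q$ window, which
follows $q$ to the extent that the shape of the formfactor is preserved.

For $\alpha=2/3$, eq.~(\ref{qmax}) is a cubic in $\bar\rho^{\,2/3}$.
With $H=\rho_{\rm H}^{2/3}$ and $L=\rho_{\rm L}^{2/3}$ its maximum lies
at
\[
\rho_{\rm S}^{2/3}=\tfrac13\left(H+L+\sqrt{H^2-HL+L^2}\right).
\]
Table~\ref{tab} gives the resulting numbers.
It includes the case in which the dense end member is
very--high--density amorphous ice (vHDA), as proposed by Koza (2006).
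The centre then refers to the whole interval from vHDA to LDA.
For a Debye--Bueche profile $I_0/(1+Q^2\gamma^2)^2$, eq.~(\ref{inv})
gives $I_0=8\pi\gamma^3b^2\sigma^2$.

\begin{table}
\caption{\label{tab}
The SSH of a coherent two--state solid with $\alpha=2/3$.
Parentheses give the peak values for a stress--free mixture.
$I_0$ is calculated for $\gamma=6$~\AA\ (Koza, 2006), and changes by
about 25~\% when $\gamma$ changes by 0.5~\AA.}
\begin{ruledtabular}
\begin{tabular}{lcc}
Dense end member & HDA & vHDA\\
\hline
$\rho_{\rm H}$ (nm$^{-3}$) & 39 & 41\\
$\rho_{\rm S}$ (nm$^{-3}$) & 35.1 & 36.1\\
$\rho_+$, $\rho_-$ (nm$^{-3}$) & 37.6, 32.3 & 39.3, 32.6\\
$\sigma^2$ (nm$^{-6}$) & 7.1 (16) & 11.1 (25)\\
$I_0$ (cm$^{-1}$) & 0.14 (0.32) & 0.22 (0.50)\\
\end{tabular}
\end{ruledtabular}
\end{table}

In both cases the peak is 45~\% of the stress--free value.
A perfectly two--state sample analysed with the usual two--phase formula
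would appear less than half segregated.

Equation~(\ref{deficit}) supplies the appropriate test.
Where the density lies in the middle half of the interval
$[\rho_-,\rho_+]$, the integrand is at least
$\frac3{16}(\rho_+-\rho_-)^2$.
Moreover
$(\rho_+-\bar\rho)(\bar\rho-\rho_-)\le\frac14(\rho_+-\rho_-)^2$.
The volume fraction of such intermediate material therefore obeys
\begin{equation}
\phi_{\rm int}\le\tfrac43\left(1-q/q_{\max}\right).
\label{test}
\end{equation}
A partial integral can only underestimate $q$, so eq.~(\ref{test})
remains valid when part of the formfactor is hidden or unmeasured.
A partial integral above $q_{\max}$ would refute the coherent model with
the assumed end members.

In eq.~(\ref{w}) the dense form is only 17~\% stiffer than LDA.
At small strain we can check that a larger difference in rigidity leaves
the reduction of contrast intact.
Take the energy density $\frac K2(\theta-\eta)^2+\mu|e|^2$, where $\eta$
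is the stress--free dilatation, $K$ is uniform and $\mu({\bf X})$ is any
function between $\mu_1$ and $\mu_2>\mu_1$.
Let $\alpha_j=K/(K+4\mu_j/3)$.
We choose $\langle\eta\rangle=0$, so that $\langle\theta\rangle=0$ at
zero pressure.

Each non--zero Fourier mode of a displacement field has
$|e|^2\ge\frac23|\theta|^2$, with equality for longitudinal modes.
Stationarity under a rescaling of the displacement then gives
\[
K\langle\theta\eta\rangle=K\langle\theta^2\rangle
+2\langle\mu|e|^2\rangle\ge K\langle\theta^2\rangle/\alpha_1 .
\]
The same identity shows that the minimum energy is
$\frac K2(\langle\eta^2\rangle-\langle\theta\eta\rangle)$.
The longitudinal trial field $\theta=\alpha_2\eta$ bounds it above by
$\frac K2(1-\alpha_2)\langle\eta^2\rangle$, whence
$\langle\theta\eta\rangle\ge\alpha_2\langle\eta^2\rangle$.
The Cauchy--Schwarz inequality, applied to both results, yields
\[
\alpha_2^2\le\langle\theta^2\rangle/\langle\eta^2\rangle\le\alpha_1^2 .
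\]
For $K=9$~GPa and $\mu$ between 3 and 5~GPa, the invariant is 33 to
48~\% of the stress--free value.

We now return to the two open scenarios.

First, consider a coherent two--state conversion in which every molecule
gains the same Gibbs energy $\Delta$.
Let $x$ be the converted fraction of molecules and
$\lambda=(\rho_{\rm L}/\rho_{\rm H})^{1/3}=0.9263$.
For $m=1$, eq.~(\ref{E}) becomes
\begin{equation}
E(x)=\frac{(8\mu_{\rm L}/\rho_{\rm L})(1-\lambda)^2\,x(1-x)}
{\sqrt{\lambda^2+(1-\lambda^2)x}+\lambda+(1-\lambda)x}.
\label{Ex}
\end{equation}
The constant in the numerator is 2.53~kJ/mol.
The energy stored at the SSH is 0.33~kJ/mol, about half the heat of
transformation.
The initial slope is $E'(0)=1.37$~kJ/mol, which exceeds $\Delta$.

Since the domains are small, the entropy of their arrangement has to be
counted.
Suppose that the solid converts in fixed cells of $n$ molecules.
A sphere of diameter 12~\AA\ holds about 30.
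With $N$ molecules there are at most $\exp[Nh(x)/n]$ patterns at given
$x$, where $h=-x\ln x-(1-x)\ln(1-x)$.
If interfaces have non--negative energy, the Gibbs energy per molecule
satisfies
\begin{equation}
G(x)-G(0)\ge E(x)-x\Delta-k_{\rm B}T\,h(x)/n .
\label{G}
\end{equation}
At $x=0.1$, $T=105$~K, $n=30$ and $\Delta=0.8$~kJ/mol, the three terms
are 0.122, $-0.080$ and $-0.0095$~kJ/mol.
Their sum is positive.
Every path from HDA to LDA passes through $x=0.1$, and the excess is
proportional to $N$, so it is no nucleation barrier that a fluctuation
could cross.
We have arrived at the following conclusion.

{\it (IV) With the stated inputs, $n\ge30$ and $T\le105$~K, a coherent
two--state conversion of the bulk under a uniform driving force cannot
proceed spontaneously, for any sequence of morphologies.}

The conclusion survives if the moduli are lowered by a quarter, or if
$\Delta$ is raised to 1.1~kJ/mol.
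Being based on a lower bound, it also covers every elastic law with the
same stress--free states whose energy is nowhere below eq.~(\ref{w}).

Nor is it avoided by regarding HDA as a coherent mixture of vHDA and
LDA.
For any two--state pattern with $m=1$, the sum of elastic and chemical
energy is $4\kappa\bar\rho^{\,-1/3}$ plus an affine function of
$\bar\rho^{\,-2/3}$.
That function is fixed by the initial and final states.
Equations~(\ref{Ex}) and (\ref{G}) thus hold unchanged, with $x$ the
converted part of the remaining dense material and $\Delta$ the overall
drop.
Here we need that conversion is one--way and that the interface energy
at $x=0.1$ is not below its initial value.

The reverse transformation offers a check on the energy scale.
To first order in the pressure $p$, compressed LDA starts downhill when
$p\,v_*'(1)>\Delta+|E'(1)|$.
With $v_*'(1)=4.1$~cm$^3$/mol, $|E'(1)|=1.27$~kJ/mol and
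$\Delta=0.5$--0.8~kJ/mol, this requires 0.43--0.50~GPa.
Without elastic energy the threshold would be 0.13--0.20~GPa.
The transition at 77~K is observed at 0.60(5)~GPa (Mishima, 1985).

Second, consider sub--ensembles with different driving forces
$\Delta_i$.
This escapes (IV) only if the first tenth to convert gains at least
1.1~kJ/mol on average, as eq.~(\ref{G}) shows.
Statements (II) and (III) are unaffected.
The sub--ensembles are, however, not independent.
By (II), converting cell $i$ of a large sample costs
$n[E'(x)-\Delta_i]$, wherever the other converted cells lie.

Let us neglect interface energy and assume that a fixed fraction
$\beta>0$ of this cost enters the activation energy.
The rate of cell $i$ is then $k_i\Phi(x)$, with $k_i$ a constant and
$\Phi=\exp[-\beta nE'(x)/k_{\rm B}T]$.
The next cell to convert is chosen among the survivors with probability
$k_i/\sum_jk_j$, from which $\Phi$ cancels.
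The statistics of the pattern at given $x$ thus depends on temperature
only through the ratios $k_i/k_j$.
For Arrhenius rates with a common prefactor, their logarithms change by
5~\% between 100 and 105~K.
This is consistent with the matching formfactors found at different
temperatures by Koza (2007).

The time dependence does feel the coupling.
With ${\rm d}s=\Phi\,{\rm d}t$ a large sample has
$1-x=\langle{\rm e}^{-ks}\rangle$, and two differentiations give
\begin{equation}
\frac{{\rm d}\ln\dot x}{{\rm d}x}
=-\frac{\beta nE''(x)}{k_{\rm B}T}-\frac{1+c^2}{1-x},
\label{kin}
\end{equation}
where $c$ is the relative standard deviation of $k$ among the survivors.
Independent sub--ensembles contribute only the second term, and their
conversion always slows down.
The first term is positive, since $E$ is a square root minus a linear
function of $x$.
A sufficiently small and fast minority of cells makes $c$ large at the
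outset, giving a decelerating stage.
When these cells are used up and $c$ has dropped, the elastic term can
take over, until the factor $1/(1-x)$ ends the acceleration.
This is the observed order of a sluggish stage and a sigmoid step
(Koza, 2007), obtained without any growth of nuclei.
We have not fitted it to data.

Self--acceleration through an elastic mean field is familiar from
spin--crossover solids (Hauser, 1986), and the idea is borrowed from
there.
Statement (II) shows that in the present model the mean field is exact,
at finite strain and for spatially correlated patterns.
Nothing in (I)--(III) is particular to water, so they can be applied to
other polyamorphic solids with large volume changes.

We have obtained the density field, the stored energy and the Porod
invariant of a coherently transforming amorphous solid for arbitrary
morphology.
Two--state structures, and only these, reach the ceiling~(\ref{qmax}).
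They are most heterogeneous within 3~\% of the centre of the
transformation, with less than half the invariant usually assumed.
To form in the bulk at all, they need a non--uniform driving force or a
plastic relaxation of shear.

These results have limits.
Statement (I) is geometric, but (II) and (III) are exact for the
model~(\ref{w}), and (IV) also depends on the numerical inputs.
Continuum elasticity is an approximation for domains a few molecules
wide.
Coherence is not expected where the ice flows, as reported near the
glass transition (Perakis, 2017), and fronts entering from a free
surface are not covered.
We have not compared table~\ref{tab} with a measured absolute amplitude,
and we do not decide whether an equilibrium liquid--liquid transition
exists.

It remains to ask whether the samples relieve their stress by cracking.
The Porod--limit scattering at the lowest $Q$ bears on this.
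Its coefficient is $4.8(1)\times10^{-15}$~\AA$^{-5}$ in HDA and
$3.7(1)\times10^{-15}$~\AA$^{-5}$ in LDA (Koza, 2007).
If it arises from ice--vacuum surfaces of area $S$ in a volume $V$, it
equals $2\pi b^2\bar\rho^{\,2}S/V$, giving $V/S\approx7~\mu$m.
This is several thousand domain sizes and supports a bulk treatment.

If the grains swell without change of shape, and the amount of ice in
the beam stays fixed, then $S\propto\bar\rho^{\,-2/3}$ and the signal
scales as $\bar\rho^{\,4/3}$.
The predicted ratio of HDA to LDA is 1.36, or 1.31 with the HDA density
of 38~nm$^{-3}$ quoted by Koza (2006).
The measured ratio is 1.30(4), so the data call for no new surface.
Under the same assumptions the Porod--limit signal measures $\bar\rho$
during the transformation.
Both variables of eq.~(\ref{qmax}) can then be taken from a single
calibrated SANS run.

\newpage

\noindent
Amann--Winkel, K. et al. (2023). Nat.\ Commun. 14, 442.\\

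\noindent
Bhatia, R. \& Davis, C. (2000). Am.\ Math.\ Monthly 107, 353.\\

\noindent
Bustingorry, S., Jagla, E.A. \& Lorenzana, J. (2005).
Acta Mater. 53, 5183.\\

\noindent
Caffarelli, L.A. (1991). Commun.\ Pure Appl.\ Math. 44, 965.\\

\noindent
Cahn, J.W. (1961). Acta Metall. 9, 795.\\

\noindent
Carroll, M.M. (1988). J.\ Elasticity 20, 65.\\

\noindent
Cordero--Erausquin, D. (1999).
C.\ R.\ Acad.\ Sci.\ Paris, S\'er.~I, 329, 199.\\

\noindent
De Philippis, G. \& Figalli, A. (2013). Invent.\ Math. 192, 55.\\

\noindent
Fratzl, P., Penrose, O. \& Lebowitz, J.L. (1999).
J.\ Stat.\ Phys. 95, 1429.\\

\noindent
Gallagher, Q.M., Szukalo, R.J., Giovambattista, N., Debenedetti, P.G.
\& Webb, M.A. (2026). arXiv:2601.17488.\\

\noindent
Glatter, O. \& Kratky, O. (1982).
{\it Small Angle X--ray Scattering}, Academic Press, London.\\

\noindent
Grabovsky, Y. \& Truskinovsky, L. (2023). arXiv:2301.01909.\\

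\noindent
Gromnitskaya, E.L., Stal'gorova, O.V., Brazhkin, V.V. \& Lyapin, A.G.
(2001). Phys.\ Rev.\ B 64, 094205.\\

\noindent
Handa, Y.P., Mishima, O. \& Whalley, E. (1986).
J.\ Chem.\ Phys. 84, 2766.\\

\noindent
Hauser, A., G\"utlich, P. \& Spiering, H. (1986).
Inorg.\ Chem. 25, 4245.\\

\noindent
Koza, M.M., Hansen, T., May, R.P. \& Schober, H. (2006).
J.\ Non--Cryst.\ Solids 352, 4988.\\

\noindent
Koza, M.M., May, R.P. \& Schober, H. (2007).
J.\ Appl.\ Cryst. 40, s517; arXiv:0706.3296.\\

\noindent
Li, Y.Y. \& Lu, S. (2022). Anal.\ Theory Appl. 38, 128.\\

\noindent
Mishima, O., Calvert, L.D. \& Whalley, E. (1985). Nature 314, 76.\\

\noindent
Perakis, F. et al. (2017). Proc.\ Natl.\ Acad.\ Sci.\ USA 114, 8193.\\

\noindent
Schwarz, R.B. \& Khachaturyan, A.G. (1995).
Phys.\ Rev.\ Lett. 74, 2523.\\

\noindent
Shupletsova, A. \& Stegailov, V. (2026). arXiv:2606.01401.\\

\noindent
Tanaka, H. (2000). Europhys.\ Lett. 50, 340.\\

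\noindent
Tse, J.S., Klug, D.D., Guthrie, M., Tulk, C.A., Benmore, C.J. \&
Urquidi, J. (2005). Phys.\ Rev.\ B 71, 214107.\\

\noindent
Tulk, C.A. et al. (2002). Science 297, 1320.\\

\noindent
Whalley, E., Klug, D.D. \& Handa, Y.P. (1989). Nature 342, 782.\\

\noindent
Winkel, K., Mayer, E. \& Loerting, T. (2011).
J.\ Phys.\ Chem.\ B 115, 14141.

\end{document}
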